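\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\CS}{\mathit{CS}}
\newcommand{\Gr}{\mathit{Gr}}
\newcommand{\deR}{\mathrm{deR}}
\newcommand{\head}[1]{\medskip\noindent\underline{\textbf{#1}}:\quad}
\newcommand{\done}{\hspace*{\fill}$\blacksquare$\medskip}

\title{A Short Proof that Structured Bundles\\Give Differential $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Simons and Sullivan proved that complex vector bundles, with connections taken
up to exact Chern-Simons forms, generate a ring $\hat K$ which fits into the
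hexagon of differential $K$-theory. We give a short proof, for complex and for
unitary connections. An explicit sum of line bundles realizes each odd form as a
Chern-Simons form. An embedding of the base in a product of Grassmannians then
presents $\hat K$ as a quotient of two groups of closed forms. From this
presentation one reads off that the kernel of the Chern-Weil map is $K$-theory
with coefficients in $\C/\Z$.
\end{abstract}

\section*{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of Simons
and Sullivan [1]. They call two connections on a complex vector bundle equivalent
when the Chern-Simons form between them is exact, and they call a bundle with a
class of equivalent connections a \textbf{structured bundle}. Write $\hat K(X)$
for the Grothendieck ring of structured bundles over $X$, and $[n]$ for the
product bundle of rank $n$ with its product connection.

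\head{Theorem (Simons-Sullivan)} Over a compact manifold with corners, every
structured bundle is a direct summand of some $[n]$. On the category of such
manifolds there is a commutative diagram of natural homomorphisms
\[
\begin{array}{ccccccccc}
0 & & & & & & & & 0\\
& \searrow & & & & & & \nearrow & \\
& & K(\C/\Z) & & \xrightarrow{\ \ \beta\ \ } & & K & & \\
& {\scriptstyle\rho}\nearrow & & \searrow{\scriptstyle j} & &
{\scriptstyle\delta}\nearrow & & \searrow{\scriptstyle c} & \\
H^{odd}(\C) & & & & \hat K & & & & H^{even}(\C)\\
& {\scriptstyle\deR}\searrow & & \nearrow{\scriptstyle i} & &
{\scriptstyle ch}\searrow & & \nearrow{\scriptstyle\deR} & \\
& & \wedge^{odd}/\wedge_{GL} & & \xrightarrow{\ \ d\ \ } & & \wedge_{BGL} & & \\
& \nearrow & & & & & & \searrow & \\
0 & & & & & & & & 0
\end{array}
\]
in which both diagonals and the upper and lower boundaries are exact.

\medskip

The upper boundary is the Bockstein sequence. Its term $K(\C/\Z)$ is the group
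$K^{-1}(\ ;\C/\Z)$ of homotopy theory, classified by the homotopy fibre of the
Chern character $c$. The map $\delta$ forgets the connection, and $ch$ takes its
Chern character form. The group $\wedge_{BGL}$ consists of the closed even forms
with class in the image of $c$. The group $\wedge_{GL}$ consists of the odd forms
which agree, up to an exact form, with the Chern-Simons form of $g^{-1}dg$ for a
map $g$ into some $GL(n,\C)$.

The proof rests on two observations. The first is formula 2.2). If
$w_p=f_p\,dh_p$ for $0\le p\le k$, and we add the trivial line bundles with
connection forms $2\pi\sqrt{-1}\,(\pm w_0\pm\dots\pm w_k)$, the number of minus
signs being even, then the Chern-Simons form of the sum is
$2^k w_0\wedge dw_1\wedge\dots\wedge dw_k$. There are no terms of lower degree
to correct. This gives the inverses and the diagonal through $\delta$.

The second is Theorem 4.3. Embed $X$ in a product $G$ of Grassmannians so that
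$K(G)\to K(X)$ is onto. Then
\[
\hat K(X)\;\cong\;\wedge_{BGL}(G)\,/\wedge_{BGL}(G,X),
\]
where the denominator consists of the closed forms which vanish on $X$ and
represent Chern characters of elements of $K(G,X)$. In these terms $ch$ is
restriction of forms to $X$, so its kernel is a subquotient of $H^{even}(G,X)$.
Extending and lifting homotopies shows that $K(\C/\Z)$ is the same subquotient.
This gives the other diagonal.

In [1], inverses are obtained from the universal connections of Narasimhan and
Ramanan, and odd forms are realized by an induction on degree which uses those
inverses. The kernel of $ch$ is identified by proving a Mayer-Vietoris theorem
and homotopy invariance, applying Brown's representability theorem, and
recognizing the resulting space by its relative homotopy groups. Pingali and
Takhtajan [2] simplified the first half. They realize exact forms by induction,
pass to odd forms by working on $X\times S^1$, and deduce the inverses
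afterwards; see also [3]. As for the second half, descriptions of $K(\C/\Z)$ and
$K(\R/\Z)$ by bundles with a connection and an odd form go back to Karoubi [4]
and Lott [5]. Bunke and Schick [7] identify the kernel of the curvature map in a
large class of graded theories with integration over the circle. They do so once
by comparison with the construction of Hopkins and Singer [6], and once by way
of a Mayer-Vietoris sequence and representability.

The proof below has no induction on degree, and it uses no universal connection,
Mayer-Vietoris property of $\hat K$, representability theorem or second model of
differential $K$-theory. The results it quotes are the textbook facts of
topology listed in Appendix A.

Several of the ingredients are borrowed. Line bundles with connection form
$\sum f_p\,dh_p$ appear in both [1] and [2]; we add the sum over signs, which is
the classical device of polarization. The deduction of Theorem 2.3 from
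Proposition 2.1 follows [2]. Mapping a space to a product of Grassmannians whose
$K$-theory surjects onto its own is Atiyah's method for the K\"unneth formula
[8]. The principle that a differential class on a Grassmannian is determined by
its form comes from Cheeger and Simons [9], and Grassmannians or other finite
approximations to $BU$ are used for differential $K$-theory in [7] and [10].

Section 5 treats unitary connections, for which the same proof gives the theorem
with $\R$ in place of $\C$.

\section*{\S1. Chern-Simons Forms and Structured Bundles}

This section recalls the definitions of [1]. Throughout, $X$ is a compact
manifold with corners. All our functors turn finite disjoint unions into
products, so we take $X$ connected and nonempty. Forms and cohomology have
complex coefficients until \S5, and $\tau=2\pi\sqrt{-1}$.

A connection $\nabla$ on a bundle $V$, with curvature $R$, has the closed form
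$ch(\nabla)=\mathrm{tr}\exp(R/\tau)$, which represents $c(V)$. A smooth family
of connections on $V$ with parameter space $S$ defines a connection $\bar\nabla$
on the pull-back of $V$ to $S\times X$. For the segment
$\nabla^t=\nabla^0+tA$, with curvatures $R^t$, set
\[
1.1)\qquad cs(\nabla^0,\nabla^1)=\int_{[0,1]}ch(\bar\nabla)
=\int_0^1\mathrm{tr}\big((A/\tau)\wedge\exp(R^t/\tau)\big)\,dt ,
\]
and let $\CS(\nabla^0,\nabla^1)$ be this odd form modulo exact forms. Since
$ch(\bar\nabla)$ is closed, Stokes' theorem on a segment and on a triangle of
connections gives
\[
1.2)\qquad d\,cs(\nabla^0,\nabla^1)=ch(\nabla^1)-ch(\nabla^0),
\]
\[
1.3)\qquad \CS(\nabla^0,\nabla^1)+\CS(\nabla^1,\nabla^2)=\CS(\nabla^0,\nabla^2).
\]
On a square, it shows that any other path from $\nabla^0$ to $\nabla^1$ gives the
same $\CS$. By 1.1), $cs$ commutes with pull-back, is additive in direct sums,
and satisfies
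$cs(\nabla^0\otimes\nabla,\nabla^1\otimes\nabla)=cs(\nabla^0,\nabla^1)\wedge ch(\nabla)$.

\head{Definition} Connections $\nabla^0,\nabla^1$ on $V$ are \textbf{equivalent}
if $\CS(\nabla^0,\nabla^1)=0$. A \textbf{structured bundle} $\V$ is a bundle $V$
with an equivalence class of connections. An isomorphism of structured bundles is
a bundle isomorphism which matches the two classes.

\medskip

By the properties just listed, $\oplus$, $\otimes$, pull-back and $ch$ are well
defined for structured bundles.

For an $n\times n$ matrix $A$ of 1-forms, let $\T_A$ be $X\times\C^n$ with the
class of $d+A$, and write $\CS(A)=\CS(d,d+A)$. The zero matrix $0_n$ gives $[n]$.
We have $\CS(A\oplus A')=\CS(A)+\CS(A')$, and for matrices of equal size 1.3)
gives
\[
1.4)\qquad d+A\ \textrm{ is equivalent to }\ d+A'
\quad\Longleftrightarrow\quad \CS(A)=\CS(A').
\]
An automorphism $g:X\to GL(n,\C)$ pulls $d$ back to $d+g^{-1}dg$. Here
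$R^t=(t^2-t)(g^{-1}dg)^2$, so 1.1) shows that $\CS(g^{-1}dg)$ is represented by
\[
g^*\Theta=\sum_{m\ge1}\frac{1}{(m-1)!\,\tau^m}
\Big(\int_0^1(t^2-t)^{m-1}dt\Big)\,\mathrm{tr}\,(g^{-1}dg)^{2m-1}.
\]
This form is closed by 1.2). We let $\wedge_{GL}(X)$ be the set of all forms
$g^*\Theta+\textrm{exact}$, for all $n$ and $g$.

\section*{\S2. Connections on Trivial Bundles}

\head{Proposition 2.1} Every odd form on $X$ is, modulo exact forms, $\CS(A)$ for
some diagonal matrix $A$ of 1-forms.

\head{Proof} For a single 1-form $w$, formula 1.1) reads
\[
\CS(\tau w)=\sum_{m\ge1}\frac1{m!}\,w\wedge(dw)^{m-1}.
\]
Take functions $f_p,h_p$ for $0\le p\le k$, and put $w_p=f_p\,dh_p$. Then
$w_p\wedge dw_p=0$ and $dw_p\wedge dw_p=0$, so a product
\[
w_{p_1}\wedge dw_{p_2}\wedge\dots\wedge dw_{p_m}
\]
vanishes if an index is repeated. Modulo exact forms the product is symmetric in
its indices, because $d(w_p\wedge w_q)=w_q\wedge dw_p-w_p\wedge dw_q$. For
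distinct indices forming a set $S$, call its class $\alpha_S$.

For $\epsilon\in\{\pm1\}^{k+1}$ put $w_\epsilon=\sum\epsilon_pw_p$ and
$\epsilon_S=\prod_{p\in S}\epsilon_p$. A set of $m$ indices has $m!$ orderings,
so
\[
\CS(\tau w_\epsilon)=\sum_{\emptyset\ne S\subseteq\{0,\dots,k\}}\epsilon_S\,\alpha_S .
\]
Sum this over the $2^k$ choices with $\epsilon_0\cdots\epsilon_k=1$. Each proper
subset $S$ drops out, since changing one sign inside $S$ and one outside $S$
permutes these choices and reverses $\epsilon_S$. What remains is
\[
2.2)\qquad
\CS\Big(\bigoplus_{\epsilon_0\cdots\epsilon_k=1}\tau w_\epsilon\Big)
=2^kf_0\,dh_0\wedge df_1\wedge dh_1\wedge\dots\wedge df_k\wedge dh_k .
\]
By a partition of unity, every odd form on $X$ is a finite sum of forms like the
right side, for various $k$. Take the direct sum of the corresponding
matrices. \done

\head{Theorem 2.3} Every structured bundle $\V$ is a direct summand of some
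$[n]$.

\head{Proof} Choose a bundle $W$ with $V\oplus W$ trivial, and give it any
connection. Then $\V\oplus\W\cong\T_A$ for some $A$. By Proposition 2.1 there is
an $A'$ with $\CS(A')=-\CS(A)$, and by 1.4),
$\V\oplus\W\oplus\T_{A'}\cong\T_{A\oplus A'}=[n]$. \done

\section*{\S3. $\hat K(X)$ and $\ker(\delta)$}

Let $\hat K(X)$ be the Grothendieck ring of isomorphism classes of structured
bundles over $X$. Theorem 2.3 has the usual consequences:

\medskip
\noindent
\begin{tabular}{ll}
3.1) & Each element of $\hat K(X)$ can be written $\V-[n]$, and $\V=\W$ in $\hat K(X)$\\
& if and only if $\V\oplus[m]\cong\W\oplus[m]$ for some $m$.
\end{tabular}
\medskip

\noindent
We have natural ring homomorphisms $\delta:\hat K\to K$ and
$ch:\hat K\to\wedge_{BGL}$, with $\deR\circ ch=c\circ\delta$.

\head{Proposition 3.2} The rule $i(\CS(A))=\T_A-[n]$, for $A$ of size $n$,
defines a natural exact sequence
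\[
0\longrightarrow\wedge^{odd}/\wedge_{GL}\stackrel{i}{\longrightarrow}\hat K
\stackrel{\delta}{\longrightarrow}K\longrightarrow0 .
\]
Moreover $ch\circ i=d$, and $ch$ maps $\hat K$ onto $\wedge_{BGL}$.

\head{Proof} Suppose $A$ and $A'$ have sizes $n$ and $n'$, and $\CS(A)=\CS(A')$.
Then $\T_A\oplus[n']=[n]\oplus\T_{A'}$ by 1.4). With Proposition 2.1, this shows
that the rule defines a map on all odd forms, which is additive and natural.

By 3.1) and 1.4), $\T_A-[n]=0$ if and only if $\CS(A\oplus0_m)=\CS(g^{-1}dg)$ for
some $m$ and some $g:X\to GL(n+m,\C)$. So the kernel of our map is
$\wedge_{GL}$, which is therefore a group. An element of $\ker(\delta)$ is
$\V-[n]$ with $V$ stably trivial of rank $n$. After adding some $[m]$ to both
terms, $V$ is trivial. Hence $\ker(\delta)$ is the image of $i$. Every bundle has
a connection, so $\delta$ is onto.

The equation $ch\circ i=d$ is 1.2). Finally, since $\delta$ is onto, each element
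of $\wedge_{BGL}$ can be written $ch(\mu)+d\alpha$, and this is
$ch(\mu+i(\alpha))$. \done

\head{Corollary 3.3} If $G$ is a finite product of complex Grassmannians, then
$ch:\hat K(G)\to\wedge_{BGL}(G)$ is an isomorphism.

\head{Proof} By A.2, $c$ is injective on $K(G)$ and $H^{odd}(G)=0$. If
$ch(\mu)=0$, then $\delta(\mu)=0$, so $\mu=i(\alpha)$ with $d\alpha=0$. Thus
$\alpha$ is exact and $\mu=0$. \done

\section*{\S4. Grassmannians and $\ker(ch)$}

\head{Definition} An \textbf{envelope} of $X$ is a smooth embedding $X\subseteq G$
in a finite product of complex Grassmannians such that $K(G)\to K(X)$ is onto.

\medskip

Envelopes exist. Take classifying maps for finitely many bundles which generate
$K(X)$, and as one more component take an embedding
$X\subseteq\R^N\subseteq\C P^N$.

Fix an envelope. We write $|X$ for pull-back to $X$, and call a form $\omega$ on
$G$ \textbf{relative} if $\omega|X=0$. Forms on $X$ extend to $G$, and the
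relative forms compute $H^*(G,X)$ (A.3). Let $\wedge_{BGL}(G,X)$ be the group of
closed relative even forms whose class in $H^{even}(G,X)$ lies in $c(K(G,X))$.
It is a subgroup of $\wedge_{BGL}(G)$.

Let $\Gr$ denote a Grassmannian of $n$-planes in some $\C^{n+k}$, with base point
$*=\C^n$. Let $\U$ be its tautological bundle $U$, with any connection, and put
$\Omega=ch(\U)-n$.

\head{Lemma 4.1} a) A bundle $V$ over $G$ with a framing over $X$ is isomorphic,
framing included, to $\phi^*U$ for a smooth map $\phi:(G,X)\to(\Gr,*)$.

\noindent
b) $\wedge_{BGL}(G,X)$ consists of the forms $\phi^*\Omega+d\alpha$, with $\phi$
as in a) and $\alpha$ a relative odd form.

\head{Proof} a) Extend the trivialization over $X$ to a fibrewise linear map
$\sigma:V\to\C^n$. It is invertible over a neighborhood $N$ of $X$. Choose a
fibrewise injective linear map $\iota:V\to\C^k$, and a function $\chi$ equal to
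$0$ on $X$ and to $1$ outside $N$. Then $e=(\sigma,\chi\iota):V\to\C^{n+k}$ is
fibrewise injective, and we set $\phi(x)=e(V_x)$.

b) By a) and A.3, the elements of $K(G,X)$ are the classes $\phi^*(U-n)$. Since
$H^*(\Gr,*)$ injects into $H^*(\Gr)$, the form $\Omega$ represents $c(U-n)$ as a
relative class. By naturality, $\phi^*\Omega$ represents $c(\phi^*(U-n))$ in
$H^{even}(G,X)$. \done

Corollary 3.3 allows us to define a ring homomorphism
\[
r:\wedge_{BGL}(G)\to\hat K(X),\qquad r(ch(\mu))=\mu|X\quad\textrm{for }\mu\in\hat K(G).
\]
If $y\in K(G)$ is the unique element with $c(y)=\deR(\omega)$, and $\alpha$ is any
odd form on $G$, then
\[
4.2)\qquad ch(r(\omega))=\omega|X,\qquad \delta(r(\omega))=y|X,\qquad
r(d\alpha)=i(\alpha|X).
\]

\head{Theorem 4.3} The following sequence is exact:
\[
0\longrightarrow\wedge_{BGL}(G,X)\longrightarrow\wedge_{BGL}(G)
\stackrel{r}{\longrightarrow}\hat K(X)\longrightarrow0 .
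\]

\head{Proof} By 4.2), $\delta\circ r$ is onto, because $G$ is an envelope, and
the image of $r$ contains $\ker(\delta)$, because odd forms extend from $X$ to
$G$. So $r$ is onto.

For $\phi$ and $\alpha$ as in Lemma 4.1 b), $\phi$ is constant on $X$, and so
\[
r(\phi^*\Omega+d\alpha)=(\phi^*\U-[n])|X+i(\alpha|X)=0 .
\]

Conversely, let $\mu\in\hat K(G)$ satisfy $\mu|X=0$. By 3.1) we may write
$\mu=\V-[n]$ with $\V|X\cong[n]$. If $\nabla$ is a connection in the class of
$\V$, this says that $\nabla|X$ is equivalent to the product connection of some
framing of $V|X$. Apply Lemma 4.1 a) to that framing, and let $\nabla^0$ be the
connection on $V\cong\phi^*U$ pulled back from $U$. Then $\nabla^0|X$ is the
product connection, so $\alpha=cs(\nabla^0,\nabla)$ satisfies $\alpha|X=d\eta$
for some even form $\eta$. Extend $\eta$ to $G$. By 1.2),
\[
ch(\mu)=\phi^*\Omega+d(\alpha-d\eta),
\]
and $\alpha-d\eta$ is relative. Hence $ch(\mu)\in\wedge_{BGL}(G,X)$. \done

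Now set
\[
Q=\{u\in H^{even}(G,X)\mid\textrm{the image of $u$ in $H^{even}(G)$ lies in }c(K(G))\}.
\]
By 4.2), $r(\omega)$ lies in $\ker(ch)$ exactly when $\omega$ is relative. The
relative forms in $\wedge_{BGL}(G)$ are the closed relative forms with class in
$Q$. So Theorem 4.3 shows that $r$ induces an isomorphism
\[
4.4)\qquad Q\,/\,c(K(G,X))\;\cong\;\ker(ch)\subseteq\hat K(X).
\]

We next recall the definition of $K(\C/\Z)$. By A.4 the Chern character is
represented by a fibration $c:\bB\to\bH$, obtained by taking loops on another
fibration, where
\[
\bB\simeq\Z\times BGL,\qquad \bH\simeq\textstyle\prod_{n\ge0}K(\C,2n).
\]
Let $\bF$ be its fibre over the base point. Since $\Z\to\C$ is injective, $\bF$
is also the homotopy fibre of $BGL\to\prod_{n\ge1}K(\C,2n)$, the space used in
[1]. By definition $K(\C/\Z)(X)$ is the group of homotopy classes $[X,\bF]$, and
the Bockstein sequence is the exact sequence of the fibration,
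\[
4.5)\qquad K^{-1}(X)\stackrel{c}{\to}H^{odd}(X)\stackrel{\rho}{\to}[X,\bF]
\stackrel{\beta}{\to}K(X)\stackrel{c}{\to}H^{even}(X).
\]
Thus $\beta$ comes from $\bF\subseteq\bB$. To obtain $\rho(b)$, let $CX$ be the
cone on $X$, represent the coboundary $\partial b\in H^{even}(CX,X)$ by a map
$(CX,X)\to(\bH,*)$, lift it to a map $\tilde b:(CX,X)\to(\bB,\bF)$, and restrict
to $X$.

Let $P$ be the set of homotopy classes of maps of pairs $y:(G,X)\to(\bB,\bF)$.
Composition of loops makes $P$ a group, and makes the two maps below
homomorphisms.

\head{Proposition 4.6} a) The map $P\to[X,\bF]$, $y\mapsto y|X$, is onto, and its
kernel is the image of $K(G,X)=[(G,X),(\bB,*)]$.

\noindent
b) The map $P\to H^{even}(G,X)$, $y\mapsto c\circ y$, is an isomorphism onto $Q$.

\head{Proof} a) Since $K(G)\to K(X)$ is onto, any map $X\to\bF\subseteq\bB$ is
homotopic in $\bB$ to one which extends over $G$. By homotopy extension, it
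extends itself. If $y|X$ is null homotopic in $\bF$, then extending the null
homotopy over $G$ deforms $y$, as a map of pairs, to a map $(G,X)\to(\bB,*)$.
Conversely, such maps restrict to zero.

b) The image lies in $Q$, since $y$ defines an element of $K(G)$. If
$u:(G,X)\to(\bH,*)$ represents an element of $Q$, then $u:G\to\bH$ is homotopic
to a map which lifts to $\bB$. By homotopy lifting, $u$ lifts itself, and the
lift sends $X$ into $\bF$.

If $c\circ y$ is null homotopic as a map of pairs, then lifting the null homotopy
deforms $y$, as a map of pairs, to a map $G\to\bF$. But $[G,\bF]=0$, by 4.5) for
$G$ together with A.2. So $y=0$. \done

\head{Theorem 4.7} There is a natural isomorphism of groups
$j:K(\C/\Z)\to\ker(ch)$ with $\delta\circ j=\beta$ and $j\circ\rho=i\circ\deR$.

\head{Proof} Proposition 4.6 and 4.4) give isomorphisms
\[
[X,\bF]\;\cong\;Q\,/\,c(K(G,X))\;\cong\;\ker(ch),
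\]
and we let $j$ be their composite. Explicitly, extend $a:X\to\bF$ to
$y:G\to\bB$, and represent $c\circ y\in H^{even}(G,X)$ by a closed relative form
$\omega$. Then $j(a)=r(\omega)$.

By 4.2), $\delta(j(a))$ is the class of $y|X$ in $K(X)$, which is $\beta(a)$.

Let $b\in H^{odd}(X)$, and let $\alpha$ be an odd form on $G$ such that
$\alpha|X$ is closed and represents $b$. As $CX$ is contractible, the identity of
$X$ extends to a map $\kappa:(G,X)\to(CX,X)$. Then $y=\tilde b\circ\kappa$
extends $\rho(b)$, and $c\circ y$ is the coboundary of $b$ in $H^{even}(G,X)$.
This class is represented by $d\alpha$. So $j(\rho(b))=r(d\alpha)=i(\alpha|X)$.

For naturality, let $\psi:X'\to X$ be smooth, and let $j'$ be defined by an
envelope $G'$ of $X'$. If $\psi$ extends to a smooth map $G'\to G$, we may pull
back $y$, $\omega$ and $ch^{-1}(\omega)$ by the extension, and we find
$j'\circ\psi^*=\psi^*\circ j$. In general, $x\mapsto(x,\psi(x))$ makes
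$G'\times G$ an envelope of $X'$. Its first projection extends the identity of
$X'$, so this envelope also defines $j'$. Its second projection extends $\psi$,
so again $j'\circ\psi^*=\psi^*\circ j$. Taking $\psi$ to be the identity shows
that $j$ does not depend on the envelope. \done

\head{Proof of the Simons-Sullivan Theorem} The first assertion is Theorem 2.3.
Proposition 3.2, Theorem 4.7 and the equation $\deR\circ ch=c\circ\delta$ show
that the diagram commutes and that its diagonals are exact. The upper boundary is
4.5), and the lower boundary is exact by the de Rham theorem. \done

We record two consequences. The first is in [1].

\head{Corollary 4.8} a) If $\omega$ is any closed form representing $c(V)$, then
for some $n$ there is a connection on $V\oplus\C^n$ with Chern character form
$\omega+n$.

\noindent
b) $\ker(\delta)\cap\ker(ch)\cong(\C/\Z)^s$, where $s=\dim H^{odd}(X)$.

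\head{Proof} For a), write $\omega=ch(\nabla)+d\alpha$ and take
$\nabla\oplus(d+A)$ with $\CS(A)=\alpha$. The group in b) is $j(\ker\beta)$. By
4.5) it is isomorphic to $H^{odd}(X)/c(K^{-1}(X))$, and by A.1, $c(K^{-1}(X))$ is
the integral span of a basis. \done

The second is a case of the uniqueness theorem of [7].

\head{Corollary 4.9} Let $K'$ be a contravariant functor to abelian groups, with
natural homomorphisms $i',\delta',ch'$ which satisfy the conclusions of
Proposition 3.2 and $\deR\circ ch'=c\circ\delta'$. Then there is a unique natural
isomorphism $T:\hat K\to K'$ compatible with the three maps.

\head{Proof} The proof of Corollary 3.3 applies to $K'$, and so we obtain
$r':\wedge_{BGL}(G)\to K'(X)$ satisfying 4.2). The element of $K'(\Gr)$ with form
$\Omega$ vanishes at the base point, because $ch'$ is injective there. Hence $r'$
kills the forms of Lemma 4.1 b), and by Theorem 4.3, $r'=T\circ r$ for a unique
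$T$. By 4.2), $T$ is compatible with the three maps, and by the five lemma it is
an isomorphism. It is natural by the last paragraph of the proof of Theorem 4.7.
Any natural $T$ with $ch'\circ T=ch$ satisfies $r'=T\circ r$, which gives
uniqueness. \done

\section*{\S5. Unitary Connections}

Let $\hat K_\R$ be defined using Hermitian bundles, unitary connections and
unitary isomorphisms. The forms $ch$ and $cs$ are then real. Define $\wedge_U$
and $\wedge_{BU}$ as before, using real forms and maps $g$ into $U(n)$.

\head{Theorem 5.1} The Simons-Sullivan Theorem and Corollaries 4.8 and 4.9 hold
with $\hat K_\R$, $\R$, $\wedge_U$, $\wedge_{BU}$ in place of $\hat K$, $\C$,
$\wedge_{GL}$, $\wedge_{BGL}$.

\head{Proof} Use real forms and real cohomology throughout. Three steps need a
comment. In Proposition 2.1 the functions $f_p,h_p$ are real, so the connections
$d+\tau w_\epsilon$ are unitary. In Theorem 2.3 and Proposition 3.2, a trivial
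Hermitian bundle has a unitary framing by the Gram-Schmidt process. In Lemma 4.1
a) the given framing is unitary, and we replace $e$ by $e(e^*e)^{-1/2}$, which is
isometric, has the same image, and agrees with $e$ over $X$. The remaining
arguments are unchanged. \done

In particular, on a closed Riemannian manifold one may take $\omega$ harmonic in
Corollary 4.8 a). If $H^{odd}(X)=0$, then by 4.8 b) and 3.1) the resulting
structured bundle is unique up to adding summands $[m]$. This is Corollary 5.1 of
[1].

\section*{Appendix A}

Besides the Chern-Weil and de Rham theorems, we have quoted the following
standard facts. For those on $K$-theory see [11] and [12].

\head{A.1} A compact manifold with corners $X$ embeds in some $\R^N$ and has the
homotopy type of a finite complex. Every complex bundle over it is a summand of a
trivial bundle, and so is induced by a smooth map to a Grassmannian. The groups
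$K(X)$ and $K^{-1}(X)$ are finitely generated. After tensoring with $\R$ or $\C$,
the Chern character maps them isomorphically to $H^{even}(X)$ and $H^{odd}(X)$.

\head{A.2} A finite product $G$ of complex Grassmannians is a finite complex with
cells of even dimension only. Consequently $H^{odd}(G)=0$ and $K(G)$ is free
abelian. By A.1, $c$ is then injective on $K(G)$.

\head{A.3} Let $X$ be smoothly embedded in a closed connected manifold $G$. The
pair $(G,X)$ has the homotopy extension property. Forms on $X$, and sections over
$X$ of a bundle on $G$, extend smoothly to $G$ by a partition of unity. It follows
from the de Rham theorem and the five lemma that the relative forms compute
$H^*(G,X)$, with coboundary given by extending a closed form and applying $d$.
Every element of $K(G,X)=\tilde K(G/X)$ is $V-n$ for a smooth bundle $V$ of rank
$n$ with a smooth framing over $X$.

\head{A.4} The Chern character is a map of cohomology theories, induced by a map
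of spectra. Replace the map between the first deloopings of their classifying
spaces by a fibration, and take loops. The result is a fibration $c:\bB\to\bH$
which represents $c:K\to H^{even}$ on spaces and on pairs, and composition of
loops induces the addition in both groups.

\section*{References}

\begin{enumerate}
\item Simons, J. and Sullivan, D. ``Structured Vector Bundles Define Differential
$K$-Theory''. Quanta of Maths, Clay Math. Proc. 11. 2010. pp. 579-599.
Statement numbers refer to arXiv:0810.4935.

\item Pingali, V.P. and Takhtajan, L.A. ``On Bott-Chern Forms and their
Applications''. Math. Ann. 360. 2014. arXiv:1102.1105.

\item Biswas, I. and Pingali, V.P. ``Inverses of Structured Vector Bundles''.
arXiv:1502.00071. 2015.

\item Karoubi, M. ``Homologie Cyclique et $K$-Th\'eorie''. Ast\'erisque 149. 1987.

\item Lott, J. ``$\R/\Z$ Index Theory''. Comm. Anal. Geom. 2. 1994. pp. 279-311.

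\item Hopkins, M.J. and Singer, I.M. ``Quadratic Functions in Geometry, Topology,
and $M$-Theory''. J. Diff. Geom. 70. 2005. pp. 329-452.

\item Bunke, U. and Schick, T. ``Uniqueness of Smooth Extensions of Generalized
Cohomology Theories''. J. Topology 3. 2010. pp. 110-156. arXiv:0901.4423.

\item Atiyah, M.F. ``Vector Bundles and the K\"unneth Formula''. Topology 1.
1962. pp. 245-248.

\item Cheeger, J. and Simons, J. ``Differential Characters and Geometric
Invariants''. Lecture Notes in Math. 1167. Springer. 1985. pp. 50-80.

\item Tradler, T., Wilson, S.O. and Zeinalian, M. ``Differential $K$-Theory as
Equivalence Classes of Maps to Grassmannians and Unitary Groups''. New York J.
Math. 22. 2016. pp. 527-581.

\item Atiyah, M.F. ``$K$-Theory''. Benjamin. 1967.

\item Atiyah, M.F. and Hirzebruch, F. ``Vector Bundles and Homogeneous Spaces''.
Proc. Sympos. Pure Math. 3. 1961. pp. 7-38.
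\end{enumerate}

\end{document}
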